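\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\title{Locally linear Shelah groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
We construct, in ZFC, a simple group $G$ of cardinality $\aleph_1$ such that $Y^{85}=G$ for every uncountable $Y\subseteq G$, although each finitely generated subgroup of $G$ is isomorphic to a group of integer matrices. Thus an uncountable group with no uncountable proper subgroup can be locally residually finite, and in particular locally graded.

The construction works at the successor of every regular cardinal, and also at $\aleph_{\omega+1}$.
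\end{abstract}

\maketitle

\section{Introduction}

We show that a group which is boundedly generated by each of its large subsets can be locally linear. Recall that $\kappa\not\rightarrow[\kappa]^2_\kappa$ means that the pairs from $\kappa$ can be colored with $\kappa$ colors so that every subset of cardinality $\kappa$ contains a pair of each color. This is a theorem of ZFC when $\kappa$ is the successor of a regular cardinal \cite{Tod} and when $\kappa=\aleph_{\omega+1}$ (see \cite{Sh2}, \cite{Ei}).

\begin{theorem}\label{main}
Let $\kappa$ be an infinite successor cardinal with $\kappa\not\rightarrow[\kappa]^2_\kappa$, for instance $\kappa=\aleph_1$. Then some torsion-free simple group $G$ has the following properties:
\begin{enumerate}
\item $|G|=\kappa$;
\item if $Y\subseteq G$ and $|Y|=\kappa$, then every element of $G$ is a product of exactly $85$ elements of $Y$;
\item every finite subset of $G$ lies in a subgroup which is hyperbolic and virtually special, so every finitely generated subgroup of $G$ is linear over $\mathbb Z$ and residually finite; and
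\item $G$ is the union of a chain of malnormal subgroups of cardinality less than $\kappa$.
\end{enumerate}
\end{theorem}

An infinite group satisfying (2), with any constant in place of $85$, is called a \emph{Shelah group}. By (2) the group $G$ is \emph{J\'onsson}, meaning that it has no proper subgroup of its own cardinality. All its isometric actions on metric spaces have bounded orbits \cite[Lemma 3]{COV}. By (3) it is \emph{locally graded}: each nontrivial finitely generated subgroup has a nontrivial finite quotient.

Local gradedness is the customary hypothesis for excluding monsters from the theory of finiteness conditions (see \cite{Mac}). A locally graded group of finite exponent is locally finite, by Zelmanov's solution of the restricted Burnside problem. A locally graded Artinian group is locally finite and hence \v{C}ernikov \cite{KW}. Theorem \ref{main} shows that Kurosh's problem, on uncountable groups all of whose proper subgroups are countable, behaves differently. To our knowledge no uncountable J\'onsson group was previously known to be locally graded, under any set-theoretic hypothesis. Such a group cannot be locally finite \cite{KW} or locally free \cite{Ni}.

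This has consequences for the structure theory of uncountable groups. For example, de Giovanni and Trombetti \cite{dGT} proved that a group of cardinality $\aleph_1$ whose uncountable proper subgroups are nilpotent is itself nilpotent, provided it has no infinite simple quotient. The proviso cannot be replaced by local gradedness, nor even by local linearity.

Shelah \cite{Sh1} solved Kurosh's problem, and obtained (2) with constant $6640$ for $\kappa=\lambda^+=2^\lambda$. Banakh \cite{Ban} lowered the constant to $36$ under the same hypothesis. Further J\'onsson groups were constructed by Obraztsov \cite{Ob} and Corson \cite{Co}. Corson, Olshanskii and Varghese \cite{COV} used Todor\v{c}evi\'c's coloring to obtain in ZFC a version of (2) at $\aleph_1$ in which the constant depends on $Y$. Their groups are unions of finitely generated infinite simple groups, so they are not locally graded. The closest result to ours is due to Po\'or and Rinot \cite{PR}, who obtained (2) in ZFC, with constant $10120$, at all successors of regular cardinals. Theorem \ref{main} adds (3) at each of these cardinals, and it appears to give the first ZFC example of a Shelah group of cardinality $\aleph_{\omega+1}$.

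We follow Shelah in building each step of a transfinite chain from quotients of amalgamated products, and we follow Po\'or and Rinot in letting a strong coloring select the relations. The new point is that each amalgam receives at most one relation, and that this relation bounds a right-angled hyperbolic pentagon. The quotient then acts on a CAT(0) square complex. Convexity lets us follow finitely generated subgroups through the whole recursion, and the work of Agol \cite{Ag} and Wise \cite{Wi}, in the form given by Groves and Manning \cite{GM}, shows that they are linear.

We have not tried to optimize the number $85$. Our method does not reach the inaccessible cardinals treated in \cite{PR} under $\square(\kappa)$. Our groups contain nonabelian free subgroups, and we do not know whether an uncountable J\'onsson group can be amenable.

\section{Proof of the Main Theorem}

We first state three group-theoretic lemmas and collect the set theory we need. We then prove Theorem \ref{main}, and finally return to the three lemmas.

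Call a group \emph{tame} if it is hyperbolic and has a finite index subgroup which is the fundamental group of a compact special cube complex. Tame groups are linear over $\mathbb Z$ \cite{HW}.

Let $A$ and $B'$ be subgroups of a group $B$.
\begin{itemize}
\item An element $t\in B\setminus A$ is \emph{$A$-reduced for $B'$} if, for $a,a'\in A$, the condition $ata'\in B'$ implies $a,a'\in B'$ (and so $t\in B'$).
\item $B'$ is \emph{$A$-clean in $B$} if, for $b\in B$, the condition $B'\cap bAb^{-1}\neq 1$ implies $b\in B'A$. In particular $A$ is $A$-clean exactly when it is malnormal.
\item For $\mathbf x=(x_1,\dots,x_5)\in B^5$, let $\Lambda(B,A,\mathbf x)$ be the graph with vertex set $B/A$ which has, for each $b\in B$ and $1\le k\le 5$, an edge $(b,k)$ from $bA$ to $bx_kA$. The tuple $\mathbf x$ is \emph{admissible for $(B,A)$} if this graph, regarded as unoriented, has no cycle of length $1$, $2$ or $3$.
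\end{itemize}

Now let $B$ and $D$ be torsion-free groups with a common subgroup $A$ which is malnormal in $B$. By a \emph{join} of $B$ and $D$ over $A$ we mean either the amalgam $H=B*_AD$ or a \emph{pentagon product}
\[
H=(B*_AD)/\langle\langle x_1s\,x_2s\,x_3s\,x_4s\,x_5s\,z^{-1}\rangle\rangle,
\]
where $\mathbf x$ is admissible for $(B,A)$, $s\in D\setminus A$ and $z\in A$. A pair of subgroups $B'\le B$, $D'\le D$ is \emph{compatible} if they meet $A$ in the same subgroup $A'$ and, in case $H$ is a pentagon product, one of the following holds:
\begin{enumerate}
\item[(C1)] no $x_k$ belongs to $AB'A$;
\item[(C2)] $s\in D'$, $z\in A'$, and each $x_k$ belongs to $B'$ and is $A$-reduced for $B'$.
\end{enumerate}
For a compatible pair we write $H'$ for the subgroup of $H$ generated by $B'$ and $D'$. Our embedding lemma is the following.

\begin{lemma}\label{join}
Let $H$ be a join of $B$ and $D$ over $A$.
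\begin{enumerate}[(a)]
\item $H$ is torsion-free, $B$ and $D$ embed in $H$, and $B\cap D=A$. If $b\in B\setminus A$, $d,d'\in D$ and $dbd'\in B$, then $d,d'\in A$.
\item A tuple which is admissible for $(B,A)$ is admissible for $(H,D)$.
\item If $(B',D')$ is compatible then $H'$ is a join of $B'$ and $D'$ over $A'$: the pentagon product with the same relation in case (C2), and the amalgam otherwise. Moreover $H'\cap B=B'$ and $H'\cap D=D'$.
\item If $B'$ is $A$-clean in $B$ then it is $D$-clean in $H$. If in addition $(B',D')$ is compatible, then $H'$ is $D$-clean in $H$.
\item Let $T\subseteq B\setminus A$ meet every double coset $AbA\ne A$, and consider products
\[
t=t_1d_1t_2\cdots d_{m-1}t_m \qquad (m\geq 1,\ t_j\in T,\ d_j\in D\setminus A).
\]
Call such a product \emph{rigid} if the following holds for every compatible pair such that all members of $T$ are $A$-reduced for $B'$: if $d,d'\in D$ and $dtd'\in H'$, then $d$, $d'$ and all the $t_j$ and $d_j$ lie in $H'$. Then each double coset $DhD\neq D$ contains a rigid product. All products with $m=1$ are rigid, and if $H=B*_AD$ then all products are rigid.
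\end{enumerate}
\end{lemma}

\begin{lemma}\label{tame}
Let $H$ be a join of $B$ and $D$ over $A$, where $A$, $B$ and $D$ are tame and $A$ is quasiconvex in $B$ and in $D$. Then $H$ is tame, and $B$ and $D$ are quasiconvex in $H$. If $(B',D')$ is a compatible pair of quasiconvex subgroups, then $H'$ is quasiconvex in $H$.
\end{lemma}

Admissible tuples will come from the positive words
\[
x_k(g,u)=(gu)^{k+3}gu^2g \qquad (1\le k\le 5).
\]
Their lengths are $12,14,16,18,20$, with sum $80$.

\begin{lemma}\label{words}
Let $H=B*_AD$ be as above. If $g\in B\setminus A$ and $u,u^2\in D\setminus A$, then $\mathbf x(g,u)$ is admissible for $(H,D)$.
\end{lemma}

We identify an ordinal with the set of its predecessors, so that $S\setminus\beta=\{\gamma\in S\mid\gamma\geq\beta\}$. A \emph{rule} is a pair $(S,\beta)$, where $S$ is a finite set of ordinals and $\beta\in S$. Given a collection of rules, a set $U$ is \emph{closed} if
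\[
S\setminus\beta\subseteq U\ \Longrightarrow\ S\subseteq U
\]
for each rule $(S,\beta)$ in the collection. The empty set is closed, and so are intersections and directed unions of closed sets.

\begin{lemma}\label{closed}
Fix a collection of rules $(S,\beta)$ with all $S$ contained in an ordinal $\alpha$. Suppose that only finitely many of them have any given value of $(\beta,\max S)$.
\begin{enumerate}[(a)]
\item If $U$ is closed and $\mu\le\alpha$, then $U\cup\mu$ is closed. In particular $\mu$ is closed.
\item Each finite subset of $\alpha$ lies in a finite closed set.
\item If $\lambda\geq|\alpha|$ is an infinite cardinal, then $\alpha$ has a well-ordering in which every initial segment is closed and every point has fewer than $\lambda$ predecessors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $S\setminus\beta\subseteq U\cup\mu$. If $\beta<\mu$ then $S\cap\beta\subseteq\mu$. Otherwise $S\setminus\beta\subseteq U$, so $S\subseteq U$.

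(b) Let $C$ be the closure of a finite set $F$. Suppose that $C_n$ consists of the $n$ largest elements of $C$, beginning with $C_0=\emptyset$, and that $C_n\neq C$. Let $E$ be the union of $F$ and the sets $S$ of all rules with $S\setminus\beta\subseteq C_n$. This is a finite subset of $C$. It is not contained in $C_n$, since otherwise $C_n$ would be a closed set containing $F$. Put $\gamma=\max(E\setminus C_n)$. Arguing as in (a), the set $C_n\cup(\gamma+1)$ is closed and contains $F$. Hence $\gamma$ is the largest element of $C\setminus C_n$. There is no infinite descending sequence of ordinals, so $C=C_n$ for some $n$.

(c) List the elements of $\alpha$ in a sequence of length at most $\lambda$, and for $j<\lambda$ let $V_j$ be the closure of the set of terms with index below $j$. These sets form a continuous chain, and $|V_j|<\lambda$ by (b). Order the points of $\alpha$ first by the $j$ for which they lie in $V_{j+1}\setminus V_j$, and then by the usual order. A proper initial segment has the form $V_{j+1}\cap(V_j\cup\mu)$, which is closed by (a).
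\end{proof}

We also need the free set theorem.

\begin{lemma}\label{free}(see \cite[\S 44]{EHMR})
Let $\lambda<\kappa$ be infinite cardinals and $|Z|=\kappa$. Suppose $f(\alpha)\subseteq Z\setminus\{\alpha\}$ has cardinality less than $\lambda$ for each $\alpha\in Z$. Then there is $Z'\subseteq Z$ of cardinality $\kappa$ such that $\beta\notin f(\alpha)$ for all $\alpha,\beta\in Z'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\kappa=\lambda^+$. The group will be generated by elements $c_\gamma$ with $\gamma<\kappa$. For $U\subseteq\kappa$ we write $\gen U$ for the subgroup generated by $\{c_\gamma\mid\gamma\in U\}$. The \emph{support} $\supp(w)$ of a group word $w$ is the set of those $\gamma$ for which $c_\gamma^{\pm1}$ occurs in $w$. We use the same symbol for a word and for the element it represents.

For each $\alpha<\kappa$ let $(w_{\alpha,i})_{i<\lambda}$ list all words with support in $\alpha+1$. Fix a coloring $J$ witnessing $\kappa\not\rightarrow[\kappa]^2_\kappa$. We take its colors to be the ordinals $i<\lambda$ together with the triples $(i,u,z)$, where $i<\lambda$ and $u,z$ are words. If $\beta<\alpha$ and $J(\beta,\alpha)$ is $i$ or $(i,u,z)$, put $s_{\beta,\alpha}=w_{\beta,i}$.

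\medskip
\noindent\emph{The construction.}
We define a continuous increasing chain of groups $G_\alpha=\langle c_\gamma\mid\gamma<\alpha\rangle$ for $\alpha\le\kappa$, and put $G=G_\kappa$. Along the way some pairs $\beta<\alpha$ will be declared \emph{active}. Each active pair contributes one relation and one rule $(S,\beta)$ with $\max S=\alpha$. From now on ``closed'' refers to these rules.

Suppose that $G_\alpha$ and the rules with $\max S<\alpha$ have been defined. Apply Lemma \ref{closed} (c) to these rules together with the temporary rules $(\{\beta\}\cup\supp(s_{\beta,\alpha}),\beta)$ for $\beta<\alpha$. We obtain a well-ordering $\prec_\alpha$ of $\alpha$ in which each point has fewer than $\lambda$ predecessors. Its initial segments are closed, and any initial segment containing $\beta$ contains $\supp(s_{\beta,\alpha})$.

For each initial segment $I$ of $\prec_\alpha$ we shall define a group $B_I$, generated by the $c_\gamma$ with $\gamma\in I\cup\{\alpha\}$ and containing the subgroup $A_I=\gen I$ of $G_\alpha$. We call this \emph{stage $(\alpha,I)$}. The group $B_\emptyset$ is infinite cyclic, we take unions at limits, and the group obtained for $I=\alpha$ is $G_{\alpha+1}$.

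The rule of an active pair $\beta<\alpha$ will involve only $\alpha$ and points $\preceq_\alpha\beta$. Hence $I\cup\{\alpha\}$ is closed. A rule introduced after stage $(\alpha,I)$ has a point of $S\setminus\beta$ outside $I\cup\{\alpha\}$, so it does not affect which subsets of $I\cup\{\alpha\}$ are closed.

We maintain the following conditions, in which $U$ and $V$ range over the closed subsets of $I\cup\{\alpha\}$.
\begin{enumerate}[(i)]
\item $B_I$ is torsion-free.
\item Each $b\in B_I$ is represented by a \emph{minimal} word, that is, a word whose support lies in every $U$ with $b\in\gen U$.
\item Each double coset $A_IbA_I\ne A_I$ contains a \emph{reduced} element, that is, one which is $A_I$-reduced for every $\gen U$.
\item Each $\gen U$ is $A_I$-clean in $B_I$. In particular $A_I$ is malnormal in $B_I$.
\item If $V\subseteq U$ are finite, then $\gen U$ is tame and $\gen V$ is quasiconvex in $\gen U$.
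\item For each initial segment $I_0\subseteq I$ we have $B_{I_0}\le B_I$. Elements which are reduced at stage $(\alpha,I_0)$ are reduced at stage $(\alpha,I)$, and tuples admissible for $(B_{I_0},A_{I_0})$ are admissible for $(B_I,A_I)$.
\end{enumerate}
We also maintain (i), (ii) and (v) for each $G_\alpha$ and the closed subsets of $\alpha$. Condition (ii) implies
\begin{equation}\label{meet}
\gen U\cap\gen V=\gen{U\cap V}. \tag{I}
\end{equation}
Therefore a word which is minimal at one stage is minimal at each later stage satisfying (ii). It follows that all the conditions pass to limits: minimal words and reduced elements are taken from earlier stages, and any failure would involve only finitely many generators and so would occur at an earlier stage. The conditions are trivial for $I=\emptyset$.

For the successor step let $\beta$ be the $\prec_\alpha$-least point outside $I$, and put
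\[
I^+=I\cup\{\beta\},\qquad A=A_I,\qquad B=B_I,\qquad D=A_{I^+},\qquad s=s_{\beta,\alpha}\in D.
\]
If $J(\beta,\alpha)$ is a triple $(i,u,z)$, let $g=w_{\alpha,i}$, and let $S$ be the union of $\{\beta,\alpha\}$ and the supports of $g$, $u$, $s$ and $z$. We declare the pair $\beta<\alpha$ active if its color is a triple and
\begin{enumerate}
\item[(A1)] $\supp(g)\subseteq I\cup\{\alpha\}$, the supports of $u$ and $z$ lie in $I$, and $s\notin A$;
\item[(A2)] $\mathbf x=\mathbf x(g,u)$ is admissible for $(B,A)$; and
\item[(A3)] if $U\subseteq I\cup\{\alpha\}$ is closed and some $x_k$ lies in $A\gen UA$, then $U$ contains every element of $S$ greater than $\beta$.
\end{enumerate}
If the pair is active, we add the rule $(S,\beta)$ and let $B_{I^+}$ be the pentagon product defined by $\mathbf x$, $s$ and $z$. Otherwise we let $B_{I^+}=B*_AD$.

We check (i)--(vi) for $H=B_{I^+}$. For a closed set $U\subseteq I^+\cup\{\alpha\}$ put
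\[
B'=\gen{U\setminus\{\beta\}}\le B,\qquad D'=\gen{U\setminus\{\alpha\}}\le D.
\]
The sets $U\setminus\{\beta\}=U\cap(I\cup\{\alpha\})$ and $U\setminus\{\alpha\}=U\cap I^+$ are closed. By \eqref{meet}, both $B'$ and $D'$ meet $A$ in $A'=\gen{U\cap I}$. If $\beta\notin U$ then $\gen U=B'$.

We claim that if $\beta\in U$ then $(B',D')$ is compatible, so that $\gen U=H'$. We may assume that the pair $\beta<\alpha$ is active and that (C1) fails. Then (A3) gives $S\setminus\beta\subseteq U$, and so $S\subseteq U$ because $U$ is closed. Thus $s\in D'$, $z\in A'$ and every $x_k\in B'$. Write $x_k=ata'$ with $t$ reduced and $a,a'\in A$. Then $a,a'\in B'$, so $x_k$ is also $A$-reduced for $B'$. This proves (C2).

In either case Lemma \ref{join} (a) and (c) give $\gen U\cap B=B'$ and $\gen U\cap D=D'$. Hence minimal words for elements of $B$ and of $D$ remain minimal in $H$. Conditions (i) and (iv), and the assertion about tuples in (vi), follow from Lemma \ref{join} (a), (d) and (b).

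Next apply Lemma \ref{join} (e), with $T$ the set of all reduced elements of $B$. Let $t$ be a rigid product such that either $m=1$ or $DtD\cap B=\emptyset$. Then for all closed $U$ and all $d,d'\in D$,
\begin{equation}\label{rigid}
dtd'\in\gen U\ \Longrightarrow\ d,\ d'\text{ and all factors of }t\text{ lie in }\gen U. \tag{II}
\end{equation}
Indeed, if $\beta\in U$ this is rigidity. If $\beta\notin U$ then $dtd'\in B$, so $m=1$ and $d,d'\in A$ by Lemma \ref{join} (a), and we use that $t\in T$. Each double coset $DhD\neq D$ contains a product of this kind, and each member of $T$ is one. So \eqref{rigid} gives (iii) and the rest of (vi). It also gives (ii): a minimal word for $dtd'$ is obtained by concatenating minimal words for $d$, for the factors of $t$, and for $d'$.

For (v), let $V\subseteq U$ be finite and closed. We may assume $\beta\in U$. By induction $A'$, $B'$ and $D'$ are tame, and $A'$ is quasiconvex in $B'$ and in $D'$. By Lemma \ref{join} (c) and Lemma \ref{tame}, the group $\gen U$ is tame and $B'$ is quasiconvex in it. If $\beta\notin V$, then $\gen V$ is quasiconvex in $B'$ and hence in $\gen U$. If $\beta\in V$, then the pair of subgroups associated with $V$ is compatible for $H$, and hence for the join $\gen U$. Its members are quasiconvex in $B'$ and $D'$ by induction, so $\gen V$ is quasiconvex by Lemma \ref{tame}. This completes the construction.

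\medskip
\noindent\emph{Properties (1), (3) and (4).}
The group $G$ is torsion-free, and (3) follows from (v) and Lemma \ref{closed} (b). We have $|G_\alpha|\le\lambda$ for $\alpha<\kappa$. Also $c_\alpha\notin G_\alpha$, by \eqref{meet} applied to the closed sets $\{\alpha\}$ and $\alpha$. This gives (1).

The \emph{level} of a nontrivial element is the $\alpha$ for which it lies in $G_{\alpha+1}\setminus G_\alpha$. It is the largest point in the support of a minimal word for that element. So if $U$ is closed, the level of each nontrivial element of $\gen U$ belongs to $U$.

We claim that for closed $U$, for $\mu<\kappa$ and for $h\in G$,
\begin{equation}\label{conj}
1\neq u\in G_\mu\ \text{ and }\ huh^{-1}\in\gen U\ \Longrightarrow\ h\in\gen UG_\mu. \tag{III}
\end{equation}
We may suppose that $h$ has level $\gamma\geq\mu$, and we use induction on $\gamma$. By \eqref{meet}, the element $huh^{-1}$ lies in $\gen{U\cap(\gamma+1)}\cap hG_\gamma h^{-1}$. By (iv), $h=vh'$ with $v\in\gen U$ and $h'\in G_\gamma$. Now $h'uh'^{-1}\in\gen U$, and the inductive hypothesis applies to $h'$. Taking $U=\mu$ in \eqref{conj} shows that $G_\mu$ is malnormal in $G$, which gives (4).

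\medskip
\noindent\emph{Property (2).}
We shall twice use the following consequence of Lemma \ref{free}. Suppose $Z\subseteq\kappa$ has cardinality $\kappa$, and $F_\alpha\subseteq\alpha$ is finite for each $\alpha\in Z$. After shrinking $Z$ to a subset of the same cardinality, we may assume that
\begin{equation}\label{thin}
\gamma\prec_\alpha\beta\quad\text{whenever $\beta<\alpha$ lie in $Z$ and $\gamma\in F_\alpha$}. \tag{IV}
\end{equation}
To see this, let $f(\alpha)$ be the set of $\beta\in Z\cap\alpha$ with $\beta\preceq_\alpha\gamma$ for some $\gamma\in F_\alpha$.

Let $Y\subseteq G$ have cardinality $\kappa$. It has elements of $\kappa$ many levels. As $\kappa=\lambda^+$, there are $i<\lambda$ and a set $Z\subseteq\kappa$ of cardinality $\kappa$ such that, for each $\alpha\in Z$, the word $g_\alpha=w_{\alpha,i}$ is a minimal word for an element of $Y$ of level $\alpha$. Arrange \eqref{thin} with $F_\alpha=\supp(g_\alpha)\setminus\{\alpha\}$.

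There is $\beta_0\in Z$ for which the set
\[
Z_1=\{\alpha\in Z\mid\alpha>\beta_0\text{ and }J(\beta_0,\alpha)=i\}
\]
has cardinality $\kappa$. Otherwise, since $\kappa$ is regular, we could recursively choose $\kappa$ elements of $Z$ with no pair of color $i$. Put $u=g_{\beta_0}\in Y$. Then $u^2$ also has level $\beta_0$, since $G$ is torsion-free and $G_{\beta_0}$ is malnormal.

Fix $\alpha\in Z_1$, and let $I_0$ be the set of $\prec_\alpha$-predecessors of $\beta_0$. Let $A_0$, $B_0$ and $D_0$ be the three groups in the step which adjoins $\beta_0$ to $I_0$. The color of $\beta_0<\alpha$ is not a triple, so this step produces the amalgam $B_0*_{A_0}D_0$. We have $g_\alpha\in B_0\setminus A_0$ by \eqref{thin}. We have $u=s_{\beta_0,\alpha}\in D_0$, and $u,u^2\notin A_0$ because their level is not in $I_0$. By Lemma \ref{words} and (vi), the tuple $\mathbf x=\mathbf x(g_\alpha,u)$ is admissible at every stage $(\alpha,I)$ with $\beta_0\in I$.

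We claim that at each such stage, for all closed $U\subseteq I\cup\{\alpha\}$ and all $k$,
\begin{equation}\label{essential}
x_k\in A_I\gen UA_I\ \Longrightarrow\ \supp(g_\alpha)\subseteq U\cup(\beta_0+1). \tag{V}
\end{equation}
Write $g_\alpha=ata'$, where $a,a'\in A_0$ and $t$ is reduced at stage $(\alpha,I_0)$. Then $x_k=at^*a'$, where
\[
t^*=(td_1)^{k+3}td_2t,\qquad d_1=a'ua,\qquad d_2=a'u^2a .
\]
In the amalgam $B_0*_{A_0}D_0$ this product is rigid, and $D_0t^*D_0$ misses $B_0$ by the normal form theorem. So \eqref{rigid} applies to it. In particular $t^*$ is reduced in this amalgam, and by (vi) it is still reduced at stage $(\alpha,I)$.

Suppose that $x_k\in A_I\gen UA_I$. Then $t^*\in\gen U$, so $t^*\in\gen{U\cap(I_0\cup\{\beta_0,\alpha\})}$ by \eqref{meet}. By \eqref{rigid} the elements $t$, $d_1$ and $d_2$ lie in $\gen U$, and hence so does $d_1^{-1}d_2=a^{-1}ua$. Let $U'=U\cup(\beta_0+1)$, which is closed by Lemma \ref{closed} (a). By \eqref{conj} we have $a\in\gen{U'}$. Then $a'=d_1a^{-1}u^{-1}$ and $g_\alpha=ata'$ lie in $\gen{U'}$ as well. Since the word $g_\alpha$ is minimal, \eqref{essential} follows.

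Now let $z$ be any word. Remove from $Z_1$ all ordinals which are not above $\supp(z)$, and shrink it so that \eqref{thin} also holds with $F_\alpha=\{\beta_0\}\cup\supp(z)$. In the remaining set choose $\beta<\alpha$ with $J(\beta,\alpha)=(i,u,z)$. We show that this pair is active. Let $I$ be the set of $\prec_\alpha$-predecessors of $\beta$. It contains $\beta_0$ and $\supp(z)$, and hence also $\supp(u)$ and $\supp(g_\alpha)\setminus\{\alpha\}$. The element $s=g_\beta$ has level $\beta\notin I$, so $s\notin A_I$. Thus (A1) holds, and we have already proved (A2). The elements of $S$ greater than $\beta$ lie in $\supp(g_\alpha)$ and exceed $\beta_0$, so (A3) follows from \eqref{essential}. Therefore
\[
z=x_1(g_\alpha,u)\,g_\beta\,x_2(g_\alpha,u)\,g_\beta\cdots x_5(g_\alpha,u)\,g_\beta
\]
in $G$. The right side is a product of $80+5$ elements of $Y$, which proves (2).

Finally, the centralizer of a nontrivial element of $G_\mu$ lies in $G_\mu$ by malnormality. So every nontrivial conjugacy class has cardinality $\kappa$, and it generates $G$ by (2). Hence $G$ is simple.
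\end{proof}

\begin{remark}
Shelah's argument \cite{Sh1} shows that the locally linear group $G$ has no nondiscrete Hausdorff group topology. In any Hausdorff group topology some neighborhood $N$ of the identity satisfies $N^{85}\neq G$. By (2) it lies in some $G_\mu$ with $\mu<\kappa$, so $G_\mu\cap c_\mu G_\mu c_\mu^{-1}=1$ is open.
\end{remark}

We now supply the postponed proofs. We use the standard theory of CAT(0) spaces and complexes of groups from \cite{BH}.

\begin{proof}[Proof of Lemma \ref{join}]
We first construct a space $X$ on which $H$ acts. If $H$ is the amalgam, $X$ is the Bass--Serre tree.

If $H$ is a pentagon product, begin with the edge of groups defining $B*_AD$. Attach a $2$-cell with trivial local group along the loop of length $10$ which spells
\[
x_1,\ s,\ x_2,\ s,\ x_3,\ s,\ x_4,\ s,\ x_5,\ sz^{-1}.
\]
The resulting complex of groups has fundamental group $H$. Metrize the $2$-cell as a regular right-angled hyperbolic pentagon, with its five corners over the vertex of $B$ and the midpoints of its five sides over the vertex of $D$. In the local developments, the link of the first vertex is $\Lambda(B,A,\mathbf x)$, with edges of length $\pi/2$. The link of the second is $\Lambda(D,A,(s,s,s,s,sz^{-1}))$, with edges of length $\pi$. The first graph has no cycle with fewer than four edges, and the second has no loop because $s\notin A$. So all cycles in the links have length at least $2\pi$. By \cite[II.5.6 and III.$\mathcal C$.4.17]{BH} the complex of groups is developable, and its simply connected development $X$ is a complete CAT($-1$) space.

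In both cases $B$ and $D$ embed in $H$. The vertices of $X$ are the cosets $hB$ and $hD$, which we call $B$-vertices and $D$-vertices. The edges are the cosets $hA$, and $H$ permutes the pentagons freely. We record two facts.

\smallskip
(F1) \emph{The $1$-skeleton of $X$ has no cycle of length less than $8$.} A cycle is locally geodesic at its $D$-vertices and has angle at least $\pi/2$ at its $B$-vertices. A shorter cycle would be a geodesic loop, a geodesic bigon, or a geodesic triangle with angle sum greater than $\pi$. None of these exists in a CAT(0) space.

\smallskip
(F2) \emph{If $1\neq h\in H$ fixes a $D$-vertex $p$, then its fixed set consists of $p$ and some edges at $p$.} The fixed set is convex, and it is a subgraph because no pentagon is preserved and no edge is inverted. It contains at most one edge at any $B$-vertex, since $A$ is malnormal in $B$.

\smallskip
(a) An element of finite order fixes a point of $X$, and hence a vertex, so it is trivial. There is no cycle of length $2$, so $B\cap D=A$. Suppose $b\in B\setminus A$ and $b'=dbd'\in B$. The paths $D,dB,dbD$ and $D,B,b'D$ join the same two distinct vertices, so they coincide by (F1). Hence $d\in B\cap D=A$, and then $d'\in A$.

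(b) Let $\mathbf y$ be admissible for $(B,A)$, and suppose $\Lambda(H,D,\mathbf y)$ has a cycle of length at most $3$. Replace each edge $(h,k)$ of the cycle by the path $hD,hB,hy_kD$. This gives a closed path in $X$ of length at most $6$ which does not backtrack at $B$-vertices. By (F1) its image is a tree, so each $B$-vertex on it is visited at least twice. There are at most three such visits in all, so only one $B$-vertex occurs. After a translation this vertex is $B$. The cycle then lies in the subgraph $\Lambda(B,A,\mathbf y)$, a contradiction.

(c) Let $\widetilde H$ be the join of $B'$ and $D'$ named in the statement, and let $X'$ be its complex. In case (C2) this makes sense because $\Lambda(B',A',\mathbf x)$ is a subgraph of $\Lambda(B,A,\mathbf x)$. The homomorphism $\widetilde H\to H$ induces a map $X'\to X$. It is injective on links, since $B'/A'\to B/A$ and $D'/A'\to D/A$ are injective.

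To see that the map is a local isometry, we check that a geodesic of length less than $\pi$ in a vertex link of $X$, with ends in the link of $X'$, lies in the link of $X'$. At a $D$-vertex this holds because the edges of the link have length $\pi$. At the vertex $B$ it suffices to consider an edge $(b,k)$ with both ends in $B'A/A$. Write $b=b'a$ with $b'\in B'$ and $a\in A$. Then $ax_ka'\in B'$ for some $a'\in A$. In case (C1) this is impossible. In case (C2) it gives $a\in B'$, so the edge belongs to the link of $X'$.

By \cite[II.4.14]{BH}, the map $X'\to X$ is an isometric embedding, and we regard $X'$ as a convex subcomplex of $X$. The kernel of $\widetilde H\to H$ acts trivially on $X'$, so it lies in $A'$ and is trivial. Thus $\widetilde H=H'$. Comparing vertex stabilizers gives $H'\cap B=B'$ and $H'\cap D=D'$.

(d) Let $K=B'$ and let $Q$ be the single vertex $B$, or let $K=H'$ and $Q=X'$. In either case $Q$ is a $K$-invariant convex subcomplex, $K$ is transitive on its vertices of each type, and $K\cap B=B'$. Suppose that $1\neq y\in K$ fixes $p=hD$. We must show that $h\in KD$, which is clear if $p\in Q$. Otherwise $y$ fixes the point $q$ of $Q$ nearest to $p$. By (F2), $q$ is a $B$-vertex adjacent to $p$. After a translation by an element of $K$ we have $q=B$ and $p=bD$ with $b\in B$. Then $y\in B'\cap bAb^{-1}$, so $b\in B'A$ and $h\in KD$.

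(e) A product $t$ determines the edge path
\[
P(t):\quad D,\ B,\ t_1D,\ t_1d_1B,\ t_1d_1t_2D,\ \dots,\ tD.
\]
Since $ATA=B\setminus A$, every edge path without backtracking from $D$ to another $D$-vertex has the form $dP(t)$ with $d\in D$. Let $C(h)$ be the smallest subcomplex containing the geodesic from $D$ to $hD$.

We show that $t$ is rigid if $P(t)\subseteq C(t)$. Suppose $dtd'\in H'$. Then the vertices $D$ and $dtD$ lie in $X'$, so $dP(t)\subseteq dC(t)\subseteq X'$ by convexity. The first edge $dA$ lies in $X'$, so $d=ea$ with $e\in D'$ and $a\in A$. The translate of the second edge by $e^{-1}$ is $at_1A$. It is an edge of $X'$ at $B$, so $at_1\in B'A$. As $t_1$ is $A$-reduced for $B'$, we get $a,t_1\in B'$, and thus $d,t_1\in H'$. If $m>1$, translation by $(dt_1)^{-1}$ takes the rest of the path to $d_1P(t_2d_2\cdots t_m)\subseteq X'$, and we repeat the argument. In the end $d$ and all factors of $t$ lie in $H'$, and hence so does $d'$.

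For $h\notin D$, a shortest edge path from $D$ to $hD$ within $C(h)$ therefore yields a rigid product in $DhD$. If $X$ is a tree, every $P(t)$ is a geodesic. If $m=1$, then either $P(t)$ is a geodesic, or its two edges form a corner of a pentagon. In the latter case the geodesic from $D$ to $tD$ crosses the interior of that pentagon. In all these cases $P(t)\subseteq C(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tame}]
We use the following two results.
\begin{itemize}
\item (Martin \cite{Ma1}; see also \cite[Theorem 1.4]{Ma2}.) Consider a non-positively curved complex of groups over a finite piecewise Euclidean complex, with hyperbolic local groups and quasiconvex local embeddings. Suppose its development is Gromov hyperbolic, and that subsets of the development with infinite pointwise stabilizer have uniformly bounded diameter. Then its fundamental group is hyperbolic, and the local groups are quasiconvex in it.
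\item (Groves and Manning \cite[Theorems A and D]{GM}.) Suppose a hyperbolic group acts cocompactly on a CAT(0) cube complex with quasiconvex vertex stabilizers. Then all cell stabilizers and all hyperplane stabilizers are quasiconvex. If the cell stabilizers are also virtually special, then so is the group.
\end{itemize}

Cut each pentagon of $X$ into five quadrilaterals by joining its center to the midpoints of its sides, and make each quadrilateral a unit Euclidean square. The links of the old vertices are unchanged as metric graphs, and the link of a center is a cycle with five edges. So $X$ becomes a CAT(0) cube complex, in which $X'$ is still convex. The new metric is bi-Lipschitz equivalent to the old one, and hence is Gromov hyperbolic.

The action of $H$ is cocompact, and the nontrivial cell stabilizers are conjugates of $A$, $B$ and $D$. By (F2), the fixed set of a nontrivial element is empty, is a single vertex, or is a union of edges at one vertex. Martin's theorem shows that $H$ is hyperbolic and that $B$ and $D$ are quasiconvex. By the theorem of Groves and Manning, $H$ is tame.

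Now let $(B',D')$ be a compatible pair of quasiconvex subgroups. For each coset $hH'$ attach to $X$ a copy of $hX'\times[0,1]$, by identifying $hX'\times\{0\}$ with $hX'$. We are gluing along convex subcomplexes, so the result is a CAT(0) cube complex, and $H$ acts on it cocompactly. The new vertex stabilizers are trivial or conjugate to $B'$ or $D'$, so they are quasiconvex in $H$. The group $H'$ is the stabilizer of the hyperplane $X'\times\{1/2\}$, and is therefore quasiconvex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{words}]
First note that $g^{-1}\notin AgA$. For if $g^{-1}=aga'$ with $a,a'\in A$, then $(ga)^2$ lies in $A$. It is nontrivial because $B$ is torsion-free, and it commutes with $ga\notin A$. This contradicts malnormality.

To an edge $(h,k)$ of $\Lambda(H,D,\mathbf x)$ associate the oriented segment from $hD$ to $hx_kD$ in the Bass--Serre tree. It has $2k+10$ edges, a number between $12$ and $20$. In particular the graph has no loops. At each of its $B$-vertices the segment enters by an edge $h'A$ and leaves by $h'gA$, for some $h'\in H$. Since $g^{-1}\notin AgA$, two such segments never traverse the same pair of edges at a $B$-vertex in opposite directions.

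Suppose the edges $(h,k)$ and $(h',k')$ have the same pair of endpoints. Their segments then have the same length and the same orientation. So $k=k'$, and $h^{-1}h'$ fixes two distinct $D$-vertices. By (F2), $h=h'$. Thus there is no cycle of length $2$.

In a cycle of length $3$, the orientations cannot alternate all the way around. So at some vertex one segment ends and another begins. These two segments share at most one edge of the tree. The third segment then has at least $12+12-2>20$ edges, which is impossible.
\end{proof}

\end{document}
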